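\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \e {{\varepsilon}}
\def \G {{\Gamma}}
\def \R {{\mathbb R}}
\def \H {{\mathbb H}}
\def \Z {{\mathbb Z}}
\def \GmodH {{\Gamma\backslash\H}}
\def \pslz {{\mathrm{PSL}_2(\mathbb Z)}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sym}{sym}

\title[A logarithmic saving for the local average]{A logarithmic saving for the local average in hyperbolic lattice point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hyperbolic lattice point problem concerns the number of points of an orbit $\G z$ within distance $\cosh^{-1}(X/2)$ of a given center. For $\G=\pslz$, Petridis and Risager showed that a local average over the center lowers Selberg's error term $O(X^{2/3})$ to $O(X^{7/12+\e})$. We prove unconditionally that the averaged error term is $O(X^{7/12}(\log X)^{-1/3+8/(9\pi)})$, and so is $o(X^{7/12})$. The main step is to find cancellation in the spectral exponential sum $\sum_{t_j\le T}X^{it_j}$ at, and slightly below, the length $T=X^{1/6}$. The saving comes from the vertical Sato--Tate law for Kloosterman sums. The exponent $7/12$ itself is not lowered.
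\end{abstract}
\maketitle

\section{Introduction}

Let $\G=\pslz$ act on the upper half-plane $\H$, equipped with the hyperbolic distance $d$ and area $d\mu$. For $X>2$ we set
\begin{equation*}
N(z,w,X)=\#\{\gamma\in\G,\ 2\cosh d(\gamma z,w)\le X\}.
\end{equation*}
The hyperbolic lattice point problem is to determine how well this function is approximated by $\pi X/\vol(\GmodH)$. Selberg showed that the difference is $O(X^{2/3})$, see \cite[Theorem 12.1]{IwBook}, and it is expected to be $O(X^{1/2+\e})$.

Petridis and Risager \cite{PR} found that one can do better than Selberg by taking $z=w$ and averaging locally over this point. For a smooth function $f$ of compact support on $\GmodH$ let
\begin{equation*}
N_f(X)=\int_{\GmodH}f(z)N(z,z,X)\,d\mu(z),\qquad
\overline f=\frac{1}{\vol(\GmodH)}\int_{\GmodH}f(z)\,d\mu(z).
\end{equation*}
For nonnegative $f$ they proved \cite[Theorem 1.1]{PR} that
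\begin{equation}\label{PR-bound}
N_f(X)=\pi X\overline f+O_{f,\e}(X^{7/12+\e}).
\end{equation}
As far as we know this estimate has not been improved since. Throughout the paper we write
\begin{equation*}
\kappa=\frac{8}{3\pi}=0.8488\ldots,\qquad \eta=1-\kappa=0.1511\ldots.
\end{equation*}
The constant $\kappa$ is the mean of $\abs{2\cos\theta}$ for the Sato--Tate measure. Our main result is the following.

\begin{theorem}\label{maintheorem}
Let $\G=\pslz$ and let $f$ be a smooth function of compact support on $\GmodH$. Then, for $X\ge 3$,
\begin{equation*}
N_f(X)=\pi X\overline f+O_f\left(\frac{X^{7/12}}{(\log X)^{\eta/3}}\right).
\end{equation*}
In particular the error term is $O_f(X^{7/12}(\log X)^{-1/20})$.
\end{theorem}

\begin{remark}
The error term is governed by the sum $X^{1/2}\sum_j t_j^{-3/2}X^{it_j}$ over the spectral parameters. The terms with $t_j\le X^{1/6}$, taken in absolute value, already contribute $X^{7/12}$. So removing the $\e$ from each step in the proof of \eqref{PR-bound} would not be enough for Theorem \ref{maintheorem}. One needs cancellation in a range where the earlier estimates are no better than the trivial one. This is supplied by Theorem \ref{new-bound}.
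\end{remark}

\begin{remark}
Petridis and Risager suggest that the true error term is $O(X^{1/2+\e})$, and they prove that the exponent $1/2$ would be optimal \cite[Theorem 1.2]{PR}. Theorem \ref{maintheorem} falls well short of this: we have not been able to obtain any exponent below $7/12$. In Remark \ref{barrier} we describe the sum of Kloosterman sums that stands in the way.
\end{remark}

\begin{remark}
We pass from eigenvalues to Kloosterman sums as Iwaniec \cite{Iw84} and Luo--Sarnak \cite{LS} do. That Weil's bound can be beaten by a power of the logarithm on average over the modulus is a discovery of Fouvry and Michel \cite{FM}, based on the work of Katz \cite{Katz}. The exact order of magnitude of this average was found by Xi \cite{Xi}. The closest application known to us is due to Sono \cite{Sono}, who obtains the same factor $(\log x)^{-\eta/3}$ in Kuznetsov's bound for $\sum_{c\le x}S(m,n;c)/c$. In our problem the eigenvalues are counted without the harmonic weights of the Kuznetsov formula, and these weights have to be removed without losing a logarithm. For this we adapt a method of Kowalski and Michel \cite{KM}.
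\end{remark}

\begin{remark}
Bir\'o \cite{Biro18} proved the analogue of \eqref{PR-bound} for every cofinite group, with exponent $5/8$. For $\pslz$ he obtained the exponent $9/14$ for the local square mean \cite{Biro24}. Chatzakos, Cherubini, Lester and Risager \cite{CCLR} saved a power of $\log X$ in Selberg's pointwise bound at pairs of Heegner points of different discriminants. Their saving comes from the size of the eigenfunctions at these points, and not from the oscillation of $X^{it_j}$.
\end{remark}

\begin{remark}
In Section \ref{sec-exp} we state our estimate for the spectral exponential sum. Its proof occupies Sections \ref{sec-kl}, \ref{sec-kuz} and \ref{sec-weights}. In Section \ref{sec-pretrace} we recall how $N_f(X)$ is related to this sum, and in Section \ref{sec-upper} we prove Theorem \ref{maintheorem}. Implied constants may depend on $\e$ and $f$, and are otherwise absolute. We write $e(x)=e^{2\pi ix}$, and $\tau(n)$ for the number of divisors of $n$.
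\end{remark}

\section{Exponential sums over the spectral parameters}\label{sec-exp}

Let $u_j$, $j\ge1$, be an orthonormal basis of Hecke--Maa{\ss} cusp forms for $\G$, with Laplace eigenvalues $1/4+t_j^2$ and Hecke eigenvalues $\lambda_j(n)$. For the modular group we may take $t_j>1$. Weyl's law \cite[Chapter 11]{IwBook} states that
\begin{equation}\label{weyl}
\#\{j,\ t_j\le T\}=\frac{T^2}{12}+O(T\log 2T),\qquad T\ge1.
\end{equation}
We consider
\begin{equation*}
S(T,X)=\sum_{0<t_j\le T}X^{it_j}.
\end{equation*}
By \eqref{weyl} we have the trivial bound $S(T,X)\ll T^2$. Luo and Sarnak \cite[Eq.~(58)]{LS} proved the following estimate, which we quote in a slightly weakened form.

\begin{theorem}[Luo--Sarnak]\label{LS-bound}
For $X\ge2$ and $T\ge1$ we have
\begin{equation*}
S(T,X)\ll X^{1/8}T^{5/4}(XT)^{\e}.
\end{equation*}
\end{theorem}

The version used in \cite{PR} has $(\log T)^2$ in place of $(XT)^\e$. Neither version improves on the trivial bound when $T\le X^{1/6}$. The same is true of the estimates of Balkanova and Frolenkov \cite{BF}, which are stronger for large $T$. We prove the following.

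\begin{theorem}\label{new-bound}
For $X\ge2$ and $1\le T\le X^{1/5}$ we have
\begin{equation*}
S(T,X)\ll \frac{X^{1/8}T^{5/4}}{(\log X)^{\eta/2}}.
\end{equation*}
\end{theorem}

This is nontrivial once $T$ exceeds a large multiple of $X^{1/6}(\log X)^{-2\eta/3}$. For instance, $S(T,T^6)\ll T^2(\log T)^{-\eta/2}$ for $T\ge2$.

\section{Absolute values of Kloosterman sums}\label{sec-kl}

Let $S(m,n;c)$ be the classical Kloosterman sum and put $\Kl(m;c)=c^{-1/2}S(m,1;c)$. For every integer $m$ we have Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{weil}
\abs{\Kl(m;c)}\le\tau(c),
\end{equation}
and the Chinese remainder theorem gives
\begin{equation}\label{twisted}
\Kl(m;ab)=\Kl(m\bar b^2;a)\Kl(m\bar a^2;b),\qquad (a,b)=1.
\end{equation}
We need two further results. The first is a consequence of Katz's vertical Sato--Tate law, see \cite[Lemme 2.4]{FM}: for primes $p$,
\begin{equation}\label{sato-tate}
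\frac1{p-1}\sum_{r=1}^{p-1}\abs{\Kl(r^2;p)}=\kappa+O(p^{-1/4}).
\end{equation}
The second is a case of Shiu's theorem \cite[Theorem 1]{Shiu}: uniformly for multiplicative functions $F$ with $0\le F\le\tau$, and for $x\ge2$, $a\le x^{1/3}$ and $(r,a)=1$,
\begin{equation}\label{shiu}
\sum_{\substack{b\le x\\ b\equiv r\ (\mathrm{mod}\ a)}}F(b)\ll\frac{x}{\varphi(a)\log x}\exp\Big(\sum_{p\le x}\frac{F(p)}p\Big).
\end{equation}

The next proposition is a variant of the upper bounds in \cite{FM}, \cite{Xi} and \cite{Sono}. We need it uniformly in $k$ and with no coprimality condition on the modulus, so we include a proof. As in \cite{Sono}, it uses the factorization of Erd\H{o}s that also underlies \cite{Shiu}.

\begin{prop}\label{kl-mean}
Uniformly for integers $k$ and $y\ge1$ we have
\begin{equation*}
\sum_{c\le y}\abs{\Kl(k^2;c)}\ll \frac{y}{(\log 2y)^{\eta}}.
\end{equation*}
\end{prop}

\begin{proof}
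We may assume that $y$ is large. Let $P^+(n)$ and $P^-(n)$ be the largest and the smallest prime factor of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. We define
\begin{equation*}
g(a)=\max_{l\in\Z}\frac1{\varphi(a)}\sum_{\substack{r\ (\mathrm{mod}\ a)\\ (r,a)=1}}\abs{\Kl(l^2r^2;a)}.
\end{equation*}
By \eqref{twisted} we have $g(aa')\le g(a)g(a')$ for coprime $a,a'$, and by \eqref{weil} we have $g(p^\nu)\le\nu+1$. If $p\mid l$, then $\abs{\Kl(l^2r^2;p)}=p^{-1/2}<\kappa$. Together with \eqref{sato-tate} this shows that $g(p)\le\kappa+O(p^{-1/4})$.

Let $w\ge2$ and $0\le\sigma\le 1/(4\log w)$. Then $\sigma<3/8$, and $p^\sigma=1+O(\log p/\log w)$ for $p\le w$. Hence Mertens' estimates give
\begin{equation}\label{euler}
\sum_{P^+(a)\le w}\frac{g(a)}{a^{1-\sigma}}\le\prod_{p\le w}\Big(1+\frac{\kappa p^\sigma}{p}+O(p^{-5/4})\Big)\ll(\log w)^\kappa.
\end{equation}

Put $z=y^{1/4}$, and let $a\le z$ and $2\le w\le z$. For $(a,b)=1$ we have
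\begin{equation*}
\abs{\Kl(k^2;ab)}\le\abs{\Kl(k^2\bar b^2;a)}\tau(b)
\end{equation*}
by \eqref{weil} and \eqref{twisted}, and the first factor on the right depends only on $b$ modulo $a$. In each reduced residue class we apply \eqref{shiu} with $x=y/a$, taking $F(b)=\tau(b)$ if $P^-(b)>w$ and $F(b)=0$ otherwise. Summing over the classes we obtain
\begin{equation}\label{fixed-a}
\sum_{\substack{b\le y/a,\ (a,b)=1\\ P^-(b)>w}}\abs{\Kl(k^2;ab)}\ll\frac{g(a)}{a}\,\frac{y\log y}{(\log w)^2}.
\end{equation}

We now factor each $c\le y$ as $p_1^{\nu_1}\cdots p_n^{\nu_n}$ with $p_1<\dots<p_n$. Let $a=p_1^{\nu_1}\cdots p_i^{\nu_i}$ be the longest initial product not exceeding $z$, and let $b=c/a$. Then $(a,b)=1$ and $P^-(b)>P^+(a)$. There are three cases.

\emph{Case 1: $a\le z^{1/2}$ and $P^-(b)\le z^{1/2}$.} The maximality of $a$ gives $p_{i+1}^{\nu_{i+1}}>z^{1/2}\ge p_{i+1}$, so $\nu_{i+1}\ge2$. Thus $c$ has a squarefull divisor larger than $z^{1/2}$. There are $O(yz^{-1/4})$ such $c\le y$, and by \eqref{weil} they contribute $O(y^{15/16+\e})$.

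\emph{Case 2: $a\le z^{1/2}$ and $P^-(b)>z^{1/2}$.} We use \eqref{fixed-a} and \eqref{euler} with $w=z^{1/2}$ and $\sigma=0$. The contribution is $O(y(\log y)^{\kappa-1})$.

\emph{Case 3: $z^{1/2}<a\le z$.} By \eqref{fixed-a} with $w=P^+(a)$ the contribution is
\begin{equation}\label{case3}
\ll y\log y\sum_{z^{1/2}<a\le z}\frac{g(a)}{a(\log P^+(a))^2}.
\end{equation}
Let $w_m=z^{2^{-m}}$. Each $a$ in this sum satisfies $w_{m+1}<P^+(a)\le w_m$ for some $m\ge0$ with $w_m\ge2$. Taking $\sigma=1/(4\log w_m)$ in \eqref{euler} we find
\begin{equation*}
\sum_{\substack{a>z^{1/2}\\ P^+(a)\le w_m}}\frac{g(a)}a\le z^{-\sigma/2}\sum_{P^+(a)\le w_m}\frac{g(a)}{a^{1-\sigma}}\ll e^{-2^m/8}(\log w_m)^\kappa.
\end{equation*}
Therefore \eqref{case3} is
\begin{equation*}
\ll y\log y\sum_{m\ge0}e^{-2^m/8}(2^{-m}\log z)^{\kappa-2}\ll y(\log y)^{\kappa-1}.
\end{equation*}
Adding the three cases completes the proof.
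\end{proof}

\section{The Kuznetsov formula with an oscillating test function}\label{sec-kuz}

We write $u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi\abs ny)e(nx)$ and introduce the harmonic weights
\begin{equation}\label{alpha}
\alpha_j=\frac{\abs{\rho_j(1)}^2}{\cosh\pi t_j}=\frac{2}{L(1,\sym^2u_j)}.
\end{equation}
Let $h$ be even and holomorphic in $\abs{\Im t}\le1/2+\e$, with $h(t)\ll(1+\abs t)^{-2-\e}$ there. The Kuznetsov formula (\cite{Kuz}, \cite[Theorem 2.2]{Mot}) states that, for $m\ge1$,
\begin{multline}\label{kuznetsov}
\sum_j\alpha_j\lambda_j(m)h(t_j)+\frac1\pi\int_\R\frac{\sum_{ab=m}(a/b)^{it}}{\abs{\zeta(1+2it)}^2}h(t)\,dt\\
=\frac{\delta_{m,1}}{\pi^2}\int_\R t\tanh(\pi t)h(t)\,dt+\sum_{c\ge1}\frac{\Kl(m;c)}{\sqrt c}\,\check h\Big(\frac{4\pi\sqrt m}{c}\Big),
\end{multline}
where
\begin{equation*}
\check h(x)=\frac{2i}\pi\int_\R J_{2it}(x)\frac{t\,h(t)}{\cosh\pi t}\,dt.
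\end{equation*}
For $X\ge2$ and $T\ge1$ we choose
\begin{equation}\label{test}
h(t)=X^{it}\omega(t)+X^{-it}\omega(-t),\qquad \omega(t)=\frac1{\sqrt\pi}\int_{T/2}^Te^{-(t-r)^2}dr.
\end{equation}
The function $\omega$ is entire. For real $t$ and $\abs\sigma\le1$ it satisfies
\begin{equation}\label{omega}
\omega(t+i\sigma)\ll e^{-D(t)^2},\qquad \int_\R\abs{\omega'(t+i\sigma)}dt\ll1,
\end{equation}
where $D(t)$ is the distance from $t$ to $[T/2,T]$. The second bound follows from $\sqrt\pi\,\omega'(t)=e^{-(t-T/2)^2}-e^{-(t-T)^2}$. In particular $h$ is admissible in \eqref{kuznetsov}.

It is essential that the next estimate contains no logarithmic factor.

\begin{lem}\label{bessel}
For $0<x\le4\pi\sqrt T$ we have
\begin{equation*}
\check h(x)\ll T\min\Big(1,\Big(\frac{x\sqrt X}{T}\Big)^{3/4}\Big).
\end{equation*}
\end{lem}

\begin{proof}
We have $\check h(x)=\frac{2i}\pi(I_+-I_-)$, where
\begin{equation*}
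I_\pm=\int_\R J_{\pm2it}(x)X^{it}\omega(t)\frac{t\,dt}{\cosh\pi t}.
\end{equation*}
It suffices to prove that
\begin{equation}\label{I-goal}
I_\pm\ll x^{2\sigma}X^\sigma T^{1-2\sigma}\qquad\text{for }\sigma\in\{0,3/8\}.
\end{equation}
Since $\cosh\pi t$ has no zeros in $\abs{\Im t}<1/2$, we may replace $t$ by $t\mp i\sigma$. The order of the Bessel function becomes $\nu=2\sigma\pm2it$. By its power series,
\begin{equation*}
J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}B(t),\qquad B(t)=\sum_{n\ge0}\frac{(-x^2/4)^n}{n!\,(\nu+1)\cdots(\nu+n)}.
\end{equation*}
Hence
\begin{equation}\label{I-shifted}
I_\pm=\Big(\frac x2\Big)^{2\sigma}X^{\pm\sigma}\int_\R\Big(\frac x2\Big)^{\pm2it}X^{it}G(t)B(t)\,\omega(t\mp i\sigma)\,dt,
\end{equation}
with
\begin{equation*}
G(t)=\frac{t\mp i\sigma}{\Gamma(1+2\sigma\pm2it)\cosh\pi(t\mp i\sigma)}.
\end{equation*}
We have to show that the integral in \eqref{I-shifted} is $O(T^{1-2\sigma})$.

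For all real $t$ we have $G(t)\ll1+\abs t$ by Stirling's formula. Also $\abs{B(t)}\le e^x$, because $\abs{\nu+n}\ge n$. If $t\notin[T/4,2T]$, then $D(t)\ge(T+\abs t)/5$. By \eqref{omega} and $x\le4\pi\sqrt T$, these $t$ contribute $O(1)$ to the integral.

Now let $t\in[T/4,2T]$. Then $\abs{\nu+n}\ge T/2$, while $x^2\ll T$. Estimating the series and its derivative term by term, we get $B(t)\ll1$ and $B'(t)\ll1/T$. Stirling's formula gives
\begin{equation*}
G(t)=t^{1/2-2\sigma}e^{\mp2it\log(2t/e)}\big(c_{\pm,\sigma}+O(1/t)\big)
\end{equation*}
for some constants $c_{\pm,\sigma}$. The error term contributes $O(T^{1/2-2\sigma})$. The main term contributes $c_{\pm,\sigma}\int_{T/4}^{2T}A(t)e^{i\phi(t)}dt$, where
\begin{align*}
A(t)&=t^{1/2-2\sigma}B(t)\,\omega(t\mp i\sigma),\\
\phi(t)&=t\log X\pm2t\log(x/2)\mp2t\log(2t/e).
\end{align*}
By \eqref{omega} the supremum and the total variation of $A$ on $[T/4,2T]$ are $O(T^{1/2-2\sigma})$. Moreover $\abs{\phi''(t)}=2/t\ge1/T$. By the second derivative test \cite[Lemma 4.4]{Tit}, the integral of $e^{i\phi}$ over any subinterval is $O(T^{1/2})$. Integration by parts now gives the bound $O(T^{1-2\sigma})$, which proves \eqref{I-goal}.
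\end{proof}

\begin{prop}\label{twisted-sum}
Let $X\ge2$, $1\le T\le X^{1/5}$ and $1\le k\le\sqrt T$. Then
\begin{equation*}
\sum_j\alpha_j\lambda_j(k^2)h(t_j)\ll\frac{k^{1/2}T^{1/2}X^{1/4}}{(\log X)^\eta}+T^{1+\e}.
\end{equation*}
\end{prop}

\begin{proof}
We apply \eqref{kuznetsov} with $m=k^2$. As $1/\zeta(1+2it)\ll\log(2+\abs t)$, the continuous spectrum contributes $O(T^{1+\e})$. The first integral on the right of \eqref{kuznetsov} equals $2\int_\R t\tanh(\pi t)\omega(t)X^{it}dt$. One integration by parts and \eqref{omega} show that it is $O(T)$.

Put $C=k\sqrt X/T$, and note that $C\ge X^{3/10}$. We apply Lemma \ref{bessel}, split the sum over $c$ into the ranges $y/2<c\le y$ with $y=1,2,4,\ldots$, and use Proposition \ref{kl-mean}. The Kloosterman sums then contribute
\begin{equation*}
\ll T\sum_{y}\frac{y^{1/2}}{(\log2y)^\eta}\min\Big(1,\Big(\frac Cy\Big)^{3/4}\Big)\ll\frac{TC^{1/2}}{(\log 2C)^\eta}\ll\frac{k^{1/2}T^{1/2}X^{1/4}}{(\log X)^\eta}.\qedhere
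\end{equation*}
\end{proof}

\section{Removing the harmonic weights}\label{sec-weights}

To pass from Proposition \ref{twisted-sum} to $S(T,X)$ we approximate $1/\alpha_j$ by a Dirichlet polynomial of length $K$. In the critical range $K$ is bounded or grows very slowly, so we cannot afford a factor $T^\e$ in the term that depends on $K$. We avoid such a factor by using the large sieve inequality of Deshouillers and Iwaniec \cite[Theorem 2]{DI}: for $T\ge1$, $N\ge1/2$ and complex $a_n$,
\begin{equation}\label{large-sieve}
\sum_{t_j\le T}\alpha_j\Big\lvert\sum_{N<n\le2N}a_n\lambda_j(n)\Big\rvert^2\ll(T^2+N^{1+\e})\sum_{N<n\le2N}\abs{a_n}^2.
\end{equation}
In particular
\begin{equation}\label{alpha-sum}
\sum_{t_j\le T}\alpha_j\ll T^2.
\end{equation}

\begin{lem}\label{weights}
Let $T,K\ge1$ and $V=T^{3/2}$, and put
\begin{equation*}
P_j=\frac{\pi^2}{12}\sum_{k\le K}\frac{\lambda_j(k^2)}{k}e^{-k/V}.
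\end{equation*}
Then
\begin{equation*}
\sum_{t_j\le2T}\abs{1-\alpha_jP_j}\ll T^2K^{-1/2}+T^{7/4+\e}.
\end{equation*}
\end{lem}

\begin{proof}
Let
\begin{equation*}
Z_j(s)=\sum_{k\ge1}\frac{\lambda_j(k^2)}{k^s}=\frac{L(s,\sym^2u_j)}{\zeta(2s)}.
\end{equation*}
By \eqref{alpha} we have $\frac{\pi^2}{12}\alpha_jZ_j(1)=1$. The symmetric square $L$-function is entire \cite{GJ}, so $Z_j$ is holomorphic in $\Re s\ge1/2$. We also have the convexity bound
\begin{equation*}
L(1/2+iv,\sym^2u_j)\ll t_j^{1/2+\e}(1+\abs v),
\end{equation*}
which holds unconditionally, see \cite{Li}. We start from
\begin{equation*}
\sum_{k\ge1}\frac{\lambda_j(k^2)}ke^{-k/V}=\frac1{2\pi i}\int_{(2)}Z_j(1+s)\Gamma(s)V^sds
\end{equation*}
and move the contour to $\Re s=-1/2$. For $t_j\le2T$ the right-hand side becomes
\begin{equation*}
Z_j(1)+O(T^{1/2+\e}V^{-1/2})=Z_j(1)+O(T^{-1/4+\e}).
\end{equation*}
Using \eqref{alpha-sum} we deduce that
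\begin{equation}\label{tail}
\sum_{t_j\le2T}\abs{1-\alpha_jP_j}\ll T^{7/4+\e}+\sum_{t_j\le2T}\alpha_j\Big\lvert\sum_{k>K}\frac{\lambda_j(k^2)}ke^{-k/V}\Big\rvert.
\end{equation}
We split the inner sum into the ranges $L<k\le2L$ with $L=K,2K,4K,\ldots$. In such a range $k^2$ lies in $(L^2,4L^2]$. By the Cauchy--Schwarz inequality, \eqref{alpha-sum} and \eqref{large-sieve}, the range contributes
\begin{equation*}
\ll T\,(T+L^{1+\e})\,L^{-1/2}e^{-L/V}
\end{equation*}
to \eqref{tail}. The sum over $L$ is $O(T^2K^{-1/2}+TV^{1/2+\e})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new-bound}]
We may assume that $X$ is large. It is enough to prove the stated bound for the sum over $T/2<t_j\le T$, since we can then add the estimates for $T,T/2,T/4,\ldots$. We put
\begin{equation*}
K=T^{3/2}X^{-1/4}(\log X)^\eta,
\end{equation*}
so that the required bound is $O(T^2K^{-1/2})$. If $K<1$, it follows from \eqref{weyl}. So let $K\ge1$. Since $X$ is large and $T\le X^{1/5}$, we have $K\le T^{3/2}X^{-1/5}\le\sqrt T$.

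Let $h$ be as in \eqref{test}. For $t>0$,
\begin{equation*}
h(t)-X^{it}\mathbf 1_{(T/2,T]}(t)\ll e^{-(t-T/2)^2}+e^{-(t-T)^2}.
\end{equation*}
By \eqref{weyl} an interval $[r,r+1]$ with $r\ge1$ contains $O(r\log2r)$ spectral parameters. Hence
\begin{equation*}
\sum_{T/2<t_j\le T}X^{it_j}=\sum_jh(t_j)+O(T^{1+\e}).
\end{equation*}
We now insert the factor $\alpha_jP_j$. For $t_j\le2T$ we use $h(t_j)\ll1$ and Lemma \ref{weights}. For $t_j>2T$ we have $h(t_j)\ll e^{-t_j^2/4}$, while $\alpha_jP_j\ll t_j^3$ by \eqref{alpha-sum} and the trivial bound $\lambda_j(n)\ll n$. These terms therefore contribute $O(1)$, and we get
\begin{equation*}
\sum_{T/2<t_j\le T}X^{it_j}=\frac{\pi^2}{12}\sum_{k\le K}\frac{e^{-k/V}}{k}\sum_j\alpha_j\lambda_j(k^2)h(t_j)+O(T^2K^{-1/2}+T^{7/4+\e}).
\end{equation*}
By Proposition \ref{twisted-sum} the right-hand side is
\begin{equation*}
\ll\frac{K^{1/2}T^{1/2}X^{1/4}}{(\log X)^\eta}+T^2K^{-1/2}+T^{7/4+\e}.
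\end{equation*}
The first two terms are equal, by the choice of $K$. The last term is smaller, because
\begin{equation*}
T^2K^{-1/2}=\frac{T^{5/4}X^{1/8}}{(\log X)^{\eta/2}}\gg T^{5/4}X^{1/9}\ge T^{5/4+5/9}
\end{equation*}
and $5/4+5/9>7/4$.
\end{proof}

\section{Smoothing and the pre-trace formula}\label{sec-pretrace}

The reduction of the local average to $S(T,X)$ is due to Petridis and Risager \cite[Sections 4--6]{PR}. We go through it in order to make sure that no factor $X^\e$ is attached to the exponential sum.

We use three known facts. The first is the bound of Luo and Sarnak \cite{LS} for the rate of quantum ergodicity: with $\mu_j(f)=\int_{\GmodH}f\abs{u_j}^2d\mu$,
\begin{equation}\label{QE}
\sum_{t_j\le T}\abs{\mu_j(f)-\overline f}^2\ll T^{1+\e}.
\end{equation}
The second follows from the Maa{\ss}--Selberg relations, see the proof of \cite[Lemma 6.1]{PR}:
\begin{equation}\label{eisenstein}
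\mu_t(f):=\int_{\GmodH}f(z)\abs{E(z,1/2+it)}^2d\mu(z)\ll\log(2+\abs t).
\end{equation}
The third concerns the characteristic function $\chi_R(z,w)$ of the condition $d(z,w)\le R$. Its Selberg--Harish-Chandra transform is
\begin{equation}\label{hR}
h_R(t)=2^{5/2}\int_0^R(\cosh R-\cosh r)^{1/2}\cos(rt)\,dr,
\end{equation}
and $h_R(i/2)=2\pi(\cosh R-1)$ is the area of the disk. For $R\ge1$, \cite[Lemma 2.4]{Cham} gives $h_R(t)\ll Re^{R/2}$ for all real $t$, and
\begin{equation}\label{hR-asymp}
h_R(t)=2\sqrt{2\pi\sinh R}\;t^{-3/2}\cos(Rt-3\pi/4)+O(e^{R/2}t^{-5/2}),\qquad t\ge1.
\end{equation}

\begin{prop}\label{reduction}
Let $X=2\cosh Y$ be large, and put $\delta=X^{-1/2}$ and $X_\pm=e^{Y\pm\delta}$. Then
\begin{equation*}
N_f(X)-\pi X\overline f\ll X^{1/2+\e}+X^{1/2}\sum_\pm\left(\frac{\abs{S(X,X_\pm)}}{X^{3/2}}+\int_1^X\frac{\abs{S(T,X_\pm)}}{T^{5/2}}\,dT\right).
\end{equation*}
\end{prop}

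\begin{proof}
Every $f$ is a linear combination of nonnegative smooth functions of compact support, so we may assume that $f\ge0$. Let
\begin{equation*}
k_\pm(z,w)=\frac1{h_\delta(i/2)}\int_\H\chi_{Y\pm\delta}(z,v)\chi_\delta(v,w)\,d\mu(v).
\end{equation*}
The triangle inequality gives $k_-\le\chi_Y\le k_+$. Hence $N_f(X)$ lies between the two numbers
\begin{equation*}
N_\pm=\int_{\GmodH}f(z)\sum_{\gamma\in\G}k_\pm(\gamma z,z)\,d\mu(z).
\end{equation*}
The transform of $k_\pm$ is $H_\pm(t)=h_{Y\pm\delta}(t)\beta(t)$, where $\beta(t)=h_\delta(t)/h_\delta(i/2)$. We have $h_\delta(i/2)\asymp\delta^2$, and on $[0,\delta]$ the function $(\cosh\delta-\cosh r)^{1/2}$ is monotonic and $O(\delta)$. We estimate \eqref{hR} and its derivative either trivially or after one integration by parts, and find
\begin{equation}\label{beta}
\beta(t)\ll\min(1,(\delta t)^{-1}),\qquad\beta'(t)\ll t^{-1},\qquad t>0.
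\end{equation}
It follows that $H_\pm(t)\ll X^{1/2}\log X$ for all real $t$, and that
\begin{equation}\label{H-bound}
H_\pm(t)\ll X^{1/2}t^{-3/2}\min(1,(\delta t)^{-1}),\qquad t\ge1.
\end{equation}

We integrate the pre-trace formula \cite[Theorem 7.4]{IwBook} against $f$, as in \cite[Proposition 4.1]{PR}:
\begin{equation*}
N_\pm=\overline fH_\pm(i/2)+\overline f\sum_jH_\pm(t_j)+\sum_jH_\pm(t_j)(\mu_j(f)-\overline f)+\frac1{4\pi}\int_\R H_\pm(t)\mu_t(f)\,dt.
\end{equation*}
Here $H_\pm(i/2)=2\pi(\cosh(Y\pm\delta)-1)=\pi X+O(X^{1/2})$. The integral is $O(X^{1/2}\log X)$ by \eqref{eisenstein}. From \eqref{QE}, \eqref{weyl} and the Cauchy--Schwarz inequality we get $\sum_{t_j\le T}\lvert\mu_j(f)-\overline f\rvert\ll T^{3/2+\e}$. With \eqref{H-bound} this shows that the third term is $O(X^{1/2+\e})$.

In the second term, the $t_j>X$ contribute $O(X^{1/2})$ by \eqref{H-bound}. So does the error term in \eqref{hR-asymp}. What remains is
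\begin{equation*}
\ll X^{1/2}\Big\lvert\sum_{t_j\le X}t_j^{-3/2}\beta(t_j)X_\pm^{it_j}\Big\rvert.
\end{equation*}
By \eqref{beta} the function $t^{-3/2}\beta(t)$ is $O(t^{-3/2})$ and its derivative is $O(t^{-5/2})$. Summation by parts completes the proof.
\end{proof}

\section{The upper bound}\label{sec-upper}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
We may assume that $X$ is large. We apply Proposition \ref{reduction}, noting that $X_\pm\asymp X$. By Theorem \ref{LS-bound} we have $X^{-3/2}S(X,X_\pm)\ll1$. We split the integral at
\begin{equation*}
T_0=X^{1/6}(\log X)^{-2\eta/3}\quad\text{and}\quad T_1=X_\pm^{1/5}.
\end{equation*}
On $[1,T_0]$ the trivial bound gives a contribution
\begin{equation*}
\ll T_0^{1/2}=X^{1/12}(\log X)^{-\eta/3}.
\end{equation*}
On $[T_0,T_1]$ Theorem \ref{new-bound} gives
\begin{equation*}
\ll X^{1/8}(\log X)^{-\eta/2}T_0^{-1/4}=X^{1/12}(\log X)^{-\eta/3}.
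\end{equation*}
On $[T_1,X]$ Theorem \ref{LS-bound} gives
\begin{equation*}
\ll X^{1/8+\e}T_1^{-1/4}\ll X^{3/40+\e},
\end{equation*}
which is smaller, since $3/40<1/12$. Multiplying by $X^{1/2}$ we conclude that
\begin{equation*}
N_f(X)-\pi X\overline f\ll X^{7/12}(\log X)^{-\eta/3}.
\end{equation*}
The last assertion of the theorem holds because $\eta/3=0.0503\ldots>1/20$.
\end{proof}

\begin{remark}\label{barrier}
We end with an informal explanation of where the method stops. For $x=4\pi/c$, the phase of $I_+$ in Lemma \ref{bessel} is stationary at $t=\pi\sqrt X/c$, where it equals $2\pi\sqrt X/c$. So for $T=X^{1/6}$ the term $k=1$ amounts to a weighted form of
\begin{equation*}
\sum_{c\asymp X^{1/3}}\Kl(1;c)\,e\big(\sqrt X/c\big).
\end{equation*}
We have estimated this sum by absolute values. Xi's lower bound \cite[Theorem 1.1]{Xi} shows that Proposition \ref{kl-mean} is sharp for $k=1$, so no more can be gained in this way. Any further saving by this route, and in particular any exponent below $7/12$, needs cancellation between different moduli $c$. Applying the Kuznetsov formula to this sum only leads back to the spectral sum we started from.
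\end{remark}

\end{document}
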